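\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\operatorname{id}}
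\newcommand{\ev}{\operatorname{ev}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Localizations of Spheres: Nilpotence and Simple Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dror Farjoun asked whether homotopical localizations preserve nilpotence and simple connectivity. We settle the first question for spheres: every localization of $S^n$ is a nilpotent space, and all its Whitehead products of length four vanish. We also show that, for $k\ge1$, the fundamental group of a localization of a $k$-connected space of cocategory at most $k+2$ has no non-trivial perfect subgroup. Both classes of spaces remain simply connected after localization at any set of maps between finite connected complexes, or of maps that are surjective on first homology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\F$ be a set of maps between connected spaces. A space $W$ is \textit{$\F$-local} if it is orthogonal to every $f\colon A\rightarrow B$ in $\F$, meaning that the restriction
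\begin{equation*}
\Map(B,W)\longrightarrow\Map(A,W)
\end{equation*}
is an equivalence. Every space $X$ has an initial map $\eta\colon X\rightarrow L_{\F}X$ to an $\F$-local space, and we call any space of the form $L_{\F}X$ a \textit{localization} of $X$.

This construction, due to Bousfield and Dror Farjoun (\cite{Bou94}, \cite{Far96}), includes Postnikov truncations, plus constructions, homological localizations and $v_n$-periodizations. Dror Farjoun asked whether it always preserves nilpotent spaces, and whether it always preserves simply connected spaces; see \cite{Far96} and the survey \cite{Cas00}. The difficulty is that localizing may create a fundamental group, over which the construction gives little control.

The classical positive results exploit a multiplication on $X$. Localizations preserve $H$-spaces, loop spaces and products of abelian Eilenberg--Mac Lane spaces (\cite{Bou94}, \cite{Far96}), and they are compatible with principal fibrations \cite{DF09}. The localizations of the circle were determined by Casacuberta--Rodr\'iguez--Tai \cite{CRT16}. For discrete groups, nilpotence of class two is preserved (see \cite{Lib00}, \cite{Cas00}). These results show that the localizations of $S^1$, $S^3$ and $S^7$ are nilpotent, but we know of no earlier answer for a general sphere. Our first theorem gives one. Put
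\begin{equation*}
\ell(n)=\begin{cases}1&\text{if }n=3,7,\\ 2&\text{if $n=2$, or if $n\ge5$ is odd and }n\neq7,\\ 3&\text{if $n\ge4$ is even.}\end{cases}
\end{equation*}

\begin{introtheorem}[Theorem \ref{Spheres}]\label{IntroSpheres}
Every localization $Y$ of $S^n$, $n\ge2$, is a nilpotent space. More precisely, $\pi_1Y$ is nilpotent of class at most $\ell(n)$, the $\ell(n)$-th power of its augmentation ideal annihilates all higher homotopy groups, and all iterated Whitehead products of length $\ell(n)+1$ vanish in $Y$.
\end{introtheorem}

No assumption is made on $\F$ or on the size of $Y$. The proof follows the pattern of the argument for groups of class two, with Gottlieb's evaluation subgroups in place of the center. Even spheres require a third step. It is available because the Whitehead product with a class of degree at least two is a derivation of \textit{positive} degree, and such derivations can be extended along $\eta$ as soon as a certain loop space is local.

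The same observation suggests that each degree of connectivity of $X$ should pay for one more step of nilpotence. We make this precise using the \textit{cocategory} of Ganea \cite{Gan60}, the least $c$ such that $X$ is a retract of a space obtained from a point by taking fibers $c$ times.

\begin{introtheorem}[Theorem \ref{Cocat}]\label{IntroCocat}
Let $k\ge1$ and let $X$ be a $k$-connected space of cocategory at most $k+2$. Then the fundamental group of every localization of $X$ has no non-trivial perfect subgroup.
\end{introtheorem}

For spheres and for the spaces of Theorem \ref{IntroCocat}, the question about simple connectivity thus becomes a question about first homology. We answer it for the following sets of maps.

\begin{introdefinition}[Definition \ref{HFinite}]
The set $\F$ is \textit{$H_1$-finite} if each of its members is surjective on $H_1(-;\Z)$ or has a finite complex as its cofiber.
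\end{introdefinition}

\begin{introtheorem}[Theorem \ref{Connectivity}]\label{IntroConnectivity}
Let $X$ be a sphere of dimension at least two, or a $k$-connected space of cocategory at most $k+2$ with $k\ge1$. If $\F$ is $H_1$-finite, then $L_{\F}X$ is simply connected.
\end{introtheorem}

In particular, this applies to every set of maps between finite connected complexes. We have not been able to remove the hypothesis on $\F$. What is left of the second question for spheres is whether $H_1(L_{\F}S^n;\Z)$ can be non-zero. We make no claim about spaces outside the two classes above.

\subsection*{Outline}

Section \ref{Prelim} collects what we need about localizations, evaluation subgroups and Whitehead products. Theorem \ref{IntroSpheres} is proven in Section \ref{SphereSection}. Section \ref{TowerSection}, which does not depend on it, treats towers of principal fibrations and proves Theorem \ref{IntroCocat}. In Section \ref{ConnectivitySection}, we deduce Theorem \ref{IntroConnectivity} with the help of the thick subcategory theorem.

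\subsection*{Conventions}

\begin{itemize}
\item We work in the $\infty$-category of spaces. Limits, colimits, groups, actions and orbits $X_{hG}$ are understood accordingly.
\item The members of $\F$ are pointed maps between connected spaces. We write $L=L_{\F}$ and say \textit{local} for $\F$-local. An \textit{$L$-equivalence} is a map inverted by $L$.
\item $\Map(K,T)_g$ is the component of $g$ in the unpointed mapping space, pointed at $g$. The connected group $\Map(Y,Y)_{\id}$ is denoted $\Aut_1(Y)$. By $\Omega^0W$ we mean $W$.
\item For a set of primes $J$, a group is \textit{$J$-torsion} if the order of each element is a finite product of primes in $J$. It is \textit{$J$-torsion-free} if it has no element of order $p$ with $p\in J$.
\item Homology has integer coefficients unless others are specified.
\end{itemize}

\section{Localizations and Evaluation Subgroups}\label{Prelim}

We begin with the formal properties of $L$, for which we refer to \cite[Chapter 1]{Far96}.

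\begin{recollection}\label{Formal}
The following statements hold.
\begin{enumerate}[label=(\arabic*)]
\item Local spaces are closed under limits. In particular, $\Map(K,W)$ and $\Omega W$ are local if $W$ is.
\item A space is local if and only if all its components are. A connected pointed space $W$ is local if and only if $\Map_{\ast}(f,W)$ is an equivalence for every $f\in\F$.
\item The $L$-equivalences are closed under colimits and finite products. The functor $L$ preserves finite products and connected spaces.
\item A connected pointed space $W$ is $\Sigma^i\F$-local if and only if $\Omega^iW$ is local. Every $L_{\Sigma^i\F}$-equivalence is an $L$-equivalence.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{Sections}
Let $T$ be a connected space such that $\Omega^iT$ is local for some $i\ge0$. Then $\Omega^j\Map(K,T)_g$ is local for every $g\colon K\rightarrow T$ and every $j\ge i$.
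\end{lemma}
\begin{proof}
For $j\ge1$, this space is the limit over $x\in K$ of the local spaces $\Omega^j(T,g(x))$. For $j=0$, it is a component of the local space $\Map(K,T)$.
\end{proof}

Next, we recall the subgroups introduced by Gottlieb \cite{Got69}.

\begin{definition}
Let $p\colon Y\rightarrow T$ be a pointed map of connected spaces. The \textit{evaluation subgroup} $G_k(p)\subseteq\pi_kT$ is the image of the map induced on $\pi_k$ by evaluation at the base point, $\ev\colon\Map(Y,T)_p\rightarrow T$.
\end{definition}

The fiber sequence $\Map_{\ast}(Y,T)\rightarrow\Map(Y,T)\rightarrow T$ shows that $G_1(p)$ is the stabilizer of the pointed homotopy class of $p$. For $k\ge2$, it shows that $G_k(p)$ is the kernel of the boundary map
\begin{equation*}
\partial_p\colon\pi_kT\longrightarrow\pi_{k-1}(\Map_{\ast}(Y,T),p).
\end{equation*}
Restriction gives $G_k(p)\subseteq G_k(pa)$ for every pointed map $a$ into $Y$. In particular, $G_1(\id_Y)$ is central in $\pi_1Y$ and acts trivially on all homotopy groups of $Y$.

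\begin{definition}
A \textit{derivation} of degree $j\ge1$ along $p$ is an element $D\in\pi_j(\Map_{\ast}(Y,T),p)$. Its \textit{value} $D(a)$ on a class $a\in\pi_mY$, $m\ge1$, is its image under
\begin{equation*}
\pi_j(\Map_{\ast}(Y,T),p)\xrightarrow{\ a^{\ast}\ }\pi_j(\Omega^mT,pa)\cong\pi_{j+m}T.
\end{equation*}
The isomorphism is induced by right translation with $(pa)^{-1}$ in the group $\Omega^mT$.
\end{definition}

\begin{notation}\label{Bracket}
For $\alpha\in\pi_kT$ with $k\ge2$ and $b\in\pi_mT$ with $m\ge1$, we write
\begin{equation*}
\br{\alpha,b}=(\partial_{\id_T}\alpha)(b)\in\pi_{k+m-1}T.
\end{equation*}
This is the translate of $\partial_b\alpha$. It is therefore natural in $T$, it vanishes if and only if $\alpha\in G_k(b)$, and for $p\colon Y\rightarrow T$ and $a\in\pi_mY$ we have
\begin{equation}\label{Inner}
(\partial_p\alpha)(a)=\br{\alpha,p_{\ast}a}.
\end{equation}
If $m\ge2$, then $\br{\alpha,b}$ is the Whitehead product $[\alpha,b]$ up to sign, by a theorem of G.~W.~Whitehead \cite{Whi46}. If $m=1$, the boundary map of the free loop fibration is induced by conjugation, and so $\br{\alpha,b}=\pm(\alpha-b\cdot\alpha)$.
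\end{notation}

The only input about homotopy groups of spheres is the following classical fact; see \cite{Hil55}.

\begin{lemma}\label{Hilton}
Let $n\ge2$ and let $\iota\in\pi_nS^n$ be the identity. The iterated Whitehead product $[\dotsb[[\iota,\iota],\iota],\dotsc,\iota]$ with $\ell(n)+1$ entries vanishes.
\end{lemma}
\begin{proof}
Put $w=[\iota,\iota]$ and $t=[w,\iota]$. If $n=3,7$, then $S^n$ is an $H$-space and $w=0$. In general, the Jacobi identity gives $3t=0$. If $n$ is odd, then $2w=0$ by graded symmetry, so $t=0$. If $n=2$, then $t=0$ because $\pi_4S^2\cong\Z/2$.

If $n$ is even, the Jacobi identity for $(\iota,\iota,w)$ gives $2[t,\iota]=\pm[w,w]$. Since $w$ has odd degree, $2[w,w]=0$. Hence $[t,\iota]$ is killed by both $4$ and $3$.
\end{proof}

\section{Derivations and Nilpotence}\label{SphereSection}

In this section we prove Theorem \ref{IntroSpheres}. We fix $n\ge2$ and write $\eta\colon S^n\rightarrow Y=LS^n$ for the localization map, as well as for its class in $\pi_nY$.

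\begin{definition}
A pointed map $p\colon Y\rightarrow T$ to a connected space is \textit{admissible} if $\Omega T$ is local and the restriction $\Map(Y,T)_p\rightarrow\Map(S^n,T)_{p\eta}$ is an equivalence.
\end{definition}

The identity of $Y$ is admissible. For any admissible $p$, the restriction is an equivalence over $T$. This has two consequences:
\begin{equation}\label{Rigid}
G_k(p)=G_k(p\eta)\ \text{ for all }k\ge1,\qquad\text{and a derivation $D$ along $p$ is determined by }D(\eta).
\end{equation}
We need one more admissible map, which plays the role of the quotient of $Y$ by its center.

\begin{proposition}\label{CentralQuotient}
Let $A=\Aut_1(Y)$. The projection $q\colon Y\rightarrow Y_{hA}$ is admissible, and its kernel on $\pi_k$ is $G_k(\id_Y)$.
\end{proposition}
\begin{proof}
Consider the fiber sequence $A\xrightarrow{\ev}Y\xrightarrow{q}Y_{hA}\rightarrow BA$. It gives the description of the kernel. It also identifies $\Omega(Y_{hA})$ with the fiber of a map between the local spaces $A$ and $Y$, so this loop space is local.

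For $K=Y$ and $K=S^n$, let $M(K)\subseteq\Map(K,Y_{hA})$ be the preimage of the null component of $\Map(K,BA)$. We get fiber sequences
\begin{equation*}
\Map(K,Y)\longrightarrow M(K)\longrightarrow\Map(K,BA)_0,
\end{equation*}
compatible with restriction along $\eta$. Restriction is an equivalence on the fibers because $Y$ is local. The bases are connected with loop spaces $\Map(K,A)$, so it is an equivalence on them because $A$ is local. Thus $M(Y)\rightarrow M(S^n)$ is an equivalence. Since $q\in M(Y)$, the claim follows.
\end{proof}

The main step is that a derivation takes central values as soon as it does so on the generator.

\begin{proposition}\label{Key}
Let $p\colon Y\rightarrow T$ be admissible and let $D$ be a derivation of degree $j\ge1$ along $p$. If $D(\eta)\in G_{n+j}(p)$, then $D(a)\in G_{m+j}(p)$ for every $m\ge1$ and every $a\in\pi_mY$.
\end{proposition}
\begin{proof}
Put $E=\Map(Y,T)_p$ and let $e\colon E\times Y\rightarrow T$ be the evaluation map. Every pointed map $a\colon K\rightarrow Y$ determines a map
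\begin{equation*}
\delta_a\colon\Map_{\ast}(K,E)\longrightarrow\Map_{\ast}(K,T),\qquad g\longmapsto e\circ(g,a).
\end{equation*}
It sends the constant map to $pa$, and $a^{\ast}\circ\delta_{\id}\simeq\delta_a\circ a^{\ast}$.

Suppose that $K=S^m$. Then $\delta_a$ is the restriction of the group homomorphism $\Omega^me\colon\Omega^mE\times\Omega^mY\rightarrow\Omega^mT$ to $\Omega^mE\times\{a\}$. Writing $(g,a)=(g,1)\cdot(1,a)$, we see that $\delta_a$ is $\Omega^m\ev$ followed by right translation with $pa$. For every $u\in\pi_j\Map_{\ast}(Y,E)$, based at the constant map, the derivation $D_u=(\delta_{\id})_{\ast}u$ therefore has the values
\begin{equation}\label{Values}
D_u(a)=\ev_{\ast}(a^{\ast}u)\in G_{m+j}(p),\qquad\text{where }a^{\ast}u\in\pi_j\Omega^mE=\pi_{m+j}E.
\end{equation}

It remains to show that $D$ is of the form $D_u$. By assumption, $D(\eta)=\ev_{\ast}z$ for some $z\in\pi_{n+j}E$. Since $j\ge1$, Lemma \ref{Sections} shows that $\Omega^jE$ is local. Hence
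\begin{equation*}
\eta^{\ast}\colon\pi_j\Map_{\ast}(Y,E)=\pi_0\Map_{\ast}(Y,\Omega^jE)\longrightarrow\pi_0\Map_{\ast}(S^n,\Omega^jE)=\pi_{n+j}E
\end{equation*}
is bijective, and we can write $z=\eta^{\ast}u$. Then $D_u(\eta)=D(\eta)$ by \eqref{Values}, and $D_u=D$ by \eqref{Rigid}.
\end{proof}

\begin{remark}
The space $E$ itself is not known to be local. This is why the degree of $D$ has to be positive.
\end{remark}

\begin{notation}
With $q$ as in Proposition \ref{CentralQuotient}, define graded subgroups $Z_0\subseteq Z_1\subseteq Z_2$ of $\bigoplus_{k\ge2}\pi_kY$ by
\begin{equation*}
Z_0=0,\qquad Z_1=G_{\ast}(\id_Y)=\ker q_{\ast},\qquad Z_2=q_{\ast}^{-1}G_{\ast}(q).
\end{equation*}
\end{notation}

\begin{proposition}\label{Series}
Let $\alpha\in\pi_kY$ with $k\ge2$, and let $a\in\pi_mY$ with $m\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item For $i\in\{1,2\}$, if $\alpha\in Z_i$, then $\br{\alpha,a}\in Z_{i-1}$.
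\item For $i\in\{1,2\}$, if $\br{\alpha,\eta}\in Z_{i-1}$, then $\alpha\in Z_i$.
\item For $i\in\{0,1,2\}$, if $\br{\alpha,\eta}\in Z_i$, then $\br{\alpha,a}\in Z_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p=\id_Y$ if $i=1$ and $p=q$ if $i=2$. In both cases $p$ is admissible, $Z_i=p_{\ast}^{-1}G_{\ast}(p)$ and $Z_{i-1}=\ker p_{\ast}$. The derivation $D=\partial_p(p_{\ast}\alpha)$ has degree $k-1\ge1$, and it vanishes if and only if $\alpha\in Z_i$. By \eqref{Inner}, its values are
\begin{equation*}
D(a)=p_{\ast}\br{\alpha,a}.
\end{equation*}
This proves (1). Statement (2) follows from \eqref{Rigid}, and (3) for $i=1,2$ is Proposition \ref{Key}. For $i=0$, statement (3) is obtained by applying (2) and then (1).
\end{proof}

\begin{theorem}\label{Spheres}
Let $Y$ be a localization of $S^n$, $n\ge2$, and put $\ell=\ell(n)$. Then
\begin{equation}\label{Vanishing}
\br{\dotsb\br{\br{\alpha,a_1},a_2},\dotsc,a_{\ell}}=0
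\end{equation}
for all homotopy classes $\alpha$ of degree at least $2$ and $a_1,\dotsc,a_{\ell}$ of degree at least $1$. Moreover, $\pi_1Y$ is nilpotent of class at most $\ell$. In particular, $Y$ is a nilpotent space.
\end{theorem}
\begin{proof}
By Lemma \ref{Hilton}, the iterated bracket of $\ell+1$ copies of $\eta$ vanishes. Applying Proposition \ref{Series}(2) a total of $\ell-1$ times gives $\br{\eta,\eta}\in Z_{\ell-1}$.

We now use Proposition \ref{Series}(3) twice. Applied to $\eta$, it gives $\br{\eta,a}\in Z_{\ell-1}$ for every $a$. If $\alpha$ has degree at least $2$, the symmetry of the Whitehead product yields $\br{\alpha,\eta}=\pm\br{\eta,\alpha}\in Z_{\ell-1}$. Applied to $\alpha$, it then gives $\br{\alpha,a_1}\in Z_{\ell-1}$ for every $a_1$. Each further bracket lowers the index by Proposition \ref{Series}(1), which proves \eqref{Vanishing}.

Let $I\subseteq\Z[\pi_1Y]$ be the augmentation ideal. Taking all $a_i$ in degree one shows that $I^{\ell}\cdot\pi_kY=0$ for $k\ge2$. If $g$ lies in the $\ell$-th term of the lower central series of $\pi_1Y$, then $g-1\in I^{\ell}$, so $g$ fixes $\eta$. By \eqref{Rigid}, we get $g\in G_1(\eta)=G_1(\id_Y)$, and hence $g$ is central. Thus $\pi_1Y$ has class at most $\ell$.
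\end{proof}

\section{Towers of Principal Fibrations}\label{TowerSection}

In this section we prove Theorem \ref{IntroCocat}, in a form that will also serve for Theorem \ref{IntroConnectivity}. The idea is to transport a tower of principal fibrations from $X$ to $LX$. The first step is the localization of a principal fibration studied by Dwyer and Dror Farjoun \cite{DF09}. In the later steps, group actions are extended as for the centric maps of Dwyer and Kan \cite{DK92}, at the cost of one degree of connectivity each time.

\begin{definition}[Ganea \cite{Gan60}]
A pointed space $X$ has \textit{cocategory at most $c$} if it is a retract of a space $X_0$ for which there are pointed fiber sequences $X_i\rightarrow X_{i+1}\rightarrow B_i$, $0\le i<c$, with $X_c\simeq\ast$.
\end{definition}

Ganea allows retracts at every stage. This gives the same notion, since if $E$ is a retract of $E'$, then the fiber of $E\rightarrow B$ is a retract of the fiber of $E'\rightarrow E\rightarrow B$.

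\begin{lemma}\label{NormalForm}
Let $k\ge1$ and let $X$ be $k$-connected of cocategory at most $k+2$. Then $X$ is a retract of the first term of a sequence $X_0\rightarrow\dotsb\rightarrow X_{k+1}$ of $k$-connected spaces, where $X_{k+1}$ is an $H$-space and $X_{i+1}\simeq(X_i)_{hK_i}$ for groups $K_i$ with $k$-connected classifying spaces.
\end{lemma}
\begin{proof}
Start with fiber sequences as in the definition, with $c=k+2$, and let $X_i'$ be the $k$-connected cover of $X_i$. Then $X$ is a retract of $X_0'$, and $X_{k+1}'$ is a connected cover of a loop space, hence an $H$-space.

Let $B_i'\rightarrow B_i$ be a map from a $k$-connected space which is bijective on $\pi_m$ for $m>k+1$ and identifies $\pi_{k+1}B_i'$ with the image of $\pi_{k+1}X_{i+1}$. It is obtained from the $k$-connected cover of $B_i$ by taking the fiber of a map to an Eilenberg--Mac Lane space. The map $X_{i+1}'\rightarrow B_i$ lifts to $B_i'$. The fiber of the lift is $k$-connected, and by the five lemma its map to $X_i$ is bijective on $\pi_m$ for $m\ge k+1$. So this fiber is $X_i'$, and we take $K_i=\Omega B_i'$.
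\end{proof}

\begin{proposition}\label{Transport}
Let $X_0\rightarrow\dotsb\rightarrow X_{k+1}$ be as in Lemma \ref{NormalForm}. There is a sequence of connected spaces $LX_0=Y_0\rightarrow\dotsb\rightarrow Y_{k+1}$, with compatible maps $\eta_i\colon X_i\rightarrow Y_i$ starting with the localization map, such that:
\begin{enumerate}[label=(\alph*)]
\item $\eta_i$ is an $L$-equivalence;
\item $\Omega^iY_i$ is local;
\item $\eta_i^{\ast}\colon\Map(Y_i,Y_i)\rightarrow\Map(X_i,Y_i)$ becomes an equivalence after applying $\Omega^i$ at the base points $\id$ and $\eta_i$;
\item for $i\le k$, we have $Y_{i+1}\simeq(Y_i)_{hK_i'}$ for a connected group $K_i'$ such that $\Omega^iK_i'$ is local.
\end{enumerate}
\end{proposition}
\begin{proof}
Conditions (a)--(c) hold for $i=0$. Assume that they hold for some $i\le k$, and write $K=K_i$.

We first extend the action of $K$ to $Y_i$. The endomorphism monoid of $\eta_i$ in the arrow category is the pullback
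\begin{equation*}
\Map(X_i,X_i)\times_{\Map(X_i,Y_i)}\Map(Y_i,Y_i).
\end{equation*}
Let $\Aut_1(\eta_i)$ be its identity component. Since $k\ge\max(i,1)$, condition (c) shows that the projection $\Aut_1(\eta_i)\rightarrow\Aut_1(X_i)$ becomes an equivalence after applying $\Omega^k$. Hence $B\Aut_1(\eta_i)\rightarrow B\Aut_1(X_i)$ is an equivalence on $k$-connected covers. As $BK$ is $k$-connected, the action of $K$ on $X_i$ lifts to an action on the arrow $\eta_i$. In other words, $K$ acts on $Y_i$ and $\eta_i$ is equivariant.

Put $K'=L_{\Sigma^i\F}K$. By Recollection \ref{Formal}, this is a connected group, $\Omega^iK'$ is local, and $K\rightarrow K'$ is a homomorphism and an $L$-equivalence. The group $\Aut_1(Y_i)$ is $\Sigma^i\F$-local by (b) and Lemma \ref{Sections}. Applying $L_{\Sigma^i\F}$ to the homomorphism $K\rightarrow\Aut_1(Y_i)$ thus factors it through $K'$. We set $K_i'=K'$ and $Y_{i+1}=(Y_i)_{hK'}$, so that (d) holds.

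The induced map $\eta_{i+1}$ is the colimit of the map of bar constructions with terms
\begin{equation*}
u_m\colon K^m\times X_i\longrightarrow(K')^m\times Y_i.
\end{equation*}
Each $u_m$ is an $L$-equivalence, which proves (a). Condition (b) holds because $\Omega^{i+1}Y_{i+1}$ is the fiber of $\Omega^iK'\rightarrow\Omega^iY_i$.

The map in (c) is the limit over $m$ of the maps induced by $u_m$ on $\Omega^{i+1}\Map(-,Y_{i+1})$. It suffices to show that each of these is an equivalence. For fixed $m$, the base point is homotopic to the projection to $Y_i$ followed by the quotient map. For any space $U$ over $Y_i$, the principal fibration $Y_i\rightarrow Y_{i+1}$ gives an equivalence
\begin{equation*}
\Omega^{i+1}\Map(U,Y_{i+1})\simeq\fib\bigl(\Map(U,\Omega^iK')\longrightarrow\Omega^i\Map(U,Y_i)\bigr),
\end{equation*}
natural in $U$. The map $u_m$ induces an equivalence on the first term because $\Omega^iK'$ is local. On the second term, it induces
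\begin{equation*}
\Map\bigl((K')^m,\Omega^i\Map(Y_i,Y_i)\bigr)\longrightarrow\Map\bigl(K^m,\Omega^i\Map(X_i,Y_i)\bigr).
\end{equation*}
This is an equivalence by (c) for $i$, since $\Omega^i\Map(Y_i,Y_i)$ is local.
\end{proof}

\begin{definition}
We say that $L$ \textit{inverts} a set of primes $J$ if, for every connected nilpotent local space $W$, the group $\pi_1W$ is $J$-torsion-free and $\pi_mW$ is a $\Z[J^{-1}]$-module for all $m\ge2$. Every localization inverts the empty set.
\end{definition}

\begin{theorem}\label{Cocat}
Let $k\ge1$ and let $X$ be a $k$-connected space of cocategory at most $k+2$. Assume that $L$ inverts $J$. Then every subgroup $P\subseteq\pi_1LX$ whose abelianization is $J$-torsion is central and acts trivially on all homotopy groups of $LX$. In particular, for any $L$, every perfect subgroup of $\pi_1LX$ is trivial.
\end{theorem}
\begin{proof}
The conclusion passes to retracts, so we may assume that $X=X_0$ is as in Lemma \ref{NormalForm}. We use the notation of Proposition \ref{Transport} and write $Y=Y_0$, $\eta=\eta_0$ and $r=k+1$.

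For each $g\in P$, choose a product $m_g$ of primes in $J$ and an expression of $g^{m_g}$ as a product of commutators in $P$. Let $V$ be the presentation complex with one generator for each $g\in P$ and these relations. Its cellular boundary map is diagonal with entries $m_g$, so its reduced homology is $J$-torsion. Since $V$ is two-dimensional, there is a pointed map $v\colon V\rightarrow Y$ whose image on $\pi_1$ is $P$. We will extend $(\eta,v)\colon X\vee V\rightarrow Y$ over $X\times V$.

First we do so after projecting to $Y_r$. The multiplication of $X_r$ gives a pointed map
\begin{equation*}
X\longrightarrow X_r\longrightarrow\Map(X_r,X_r)_{\id}\longrightarrow\Map(X_r,Y_r)_{\eta_r},
\end{equation*}
whose composite with evaluation is the given map $X\rightarrow Y_r$. By (c), the map $\Aut_1(Y_r)\rightarrow\Map(X_r,Y_r)_{\eta_r}$ is an equivalence on $k$-connected covers. So the displayed map lifts to a pointed map $X\rightarrow\Aut_1(Y_r)$. Its adjoint $X\times Y_r\rightarrow Y_r$, restricted along $V\rightarrow Y\rightarrow Y_r$, is an extension of $X\vee V\rightarrow Y_r$.

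Now suppose that $X\vee V\rightarrow Y_{i+1}$ has been extended over $X\times V$, for some $i\le k$. The composite $X\times V\rightarrow Y_{i+1}\rightarrow BK_i'$ comes with a null-homotopy on $X\vee V$, and so defines a map $X\wedge V\rightarrow BK_i'$. A null-homotopy of this map provides an extension of $X\vee V\rightarrow Y_i$.

The space $X\wedge V$ is $(k+1)$-connected and has $J$-torsion reduced homology. The identity component of $\Omega^iK_i'$ is local and nilpotent, and $i\le k$. Since $L$ inverts $J$, the group $\pi_tBK_i'$ is therefore $J$-torsion-free for $t=k+2$ and a $\Z[J^{-1}]$-module for $t\ge k+3$. It follows that
\begin{equation*}
\widetilde H^s(X\wedge V;\pi_tBK_i')=0\qquad\text{for all }s\le t.
\end{equation*}
Induction along the Postnikov tower of $BK_i'$ shows that $\Map_{\ast}(X\wedge V,BK_i')$ is contractible. Thus the required null-homotopy exists.

By descending induction, we obtain an extension $X\times V\rightarrow Y$. Its adjoint lifts $v$ to $\Map(X,Y)_{\eta}\simeq\Aut_1(Y)$. Hence $P\subseteq G_1(\id_Y)$, which proves the first claim. The last claim is the case $J=\varnothing$, as a perfect abelian group is trivial.
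\end{proof}

\section{Simple Connectivity}\label{ConnectivitySection}

In this section we prove Theorem \ref{IntroConnectivity}. We write $C_f$ for the cofiber of $f\in\F$. The group $H_1(C_f)$ is the cokernel of $H_1(f)$, and $\Map_{\ast}(C_f,W)\simeq\ast$ for every pointed local space $W$.

\begin{definition}\label{HFinite}
The set $\F$ is \textit{$H_1$-finite} if, for each $f\in\F$, either $H_1(C_f)=0$ or $C_f$ is equivalent to a finite complex.
\end{definition}

The first lemma is an application of covering space theory.

\begin{lemma}\label{Covering}
Let $J$ be a set of primes such that $H_1(C_f)$ is $J$-torsion for every $f\in\F$. If $X$ is simply connected, then $H_1(LX)$ is $J$-torsion.
\end{lemma}
\begin{proof}
Put $Y=LX$, let $Q$ be the quotient of $H_1(Y)$ by its $J$-torsion subgroup, and let $Y'\rightarrow Y$ be the covering associated with $\pi_1Y\rightarrow Q$. For connected $U$, the space $\Map_{\ast}(U,Y')$ is the union of those components of $\Map_{\ast}(U,Y)$ on which $H_1(U)\rightarrow Q$ is zero. For $f\colon A\rightarrow B$ in $\F$, we have $\Hom(H_1(C_f),Q)=0$. So these components correspond under the equivalence $\Map_{\ast}(B,Y)\simeq\Map_{\ast}(A,Y)$, and $Y'$ is local.

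The lift $X\rightarrow Y'$ of the localization map thus extends to $Y$, and the extension is a section of the covering. Hence $Q=0$.
\end{proof}

For the second lemma, we need two known results.

\begin{recollection}\label{Inputs}
Let $p$ be a prime.
\begin{enumerate}[label=(\arabic*)]
\item A thick subcategory of finite $p$-local spectra which contains an object with non-zero $K(1)$-homology contains the Moore spectrum $\mathbb{S}/p$. This is a case of the thick subcategory theorem of Hopkins--Smith \cite[Theorem 7]{HS98}.
\item Let $C$ be a finite connected complex and $W$ a connected nilpotent space. Each component of $\Map_{\ast}(C,W)$ is nilpotent, and its localization away from $p$ is the corresponding component of $\Map_{\ast}(C,W[1/p])$ \cite[Chapter II, Theorems 2.5 and 3.11]{HMR75}.
\end{enumerate}
\end{recollection}

The use of (1) to compare unstable nullity conditions goes back to Bousfield \cite{Bou94}.

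\begin{lemma}\label{FiniteNull}
Let $C$ be a finite connected complex such that $H_1(C)$ is finite of order divisible by $p$. Let $W$ be a connected nilpotent space with $\Map_{\ast}(C,W)\simeq\ast$. Then $\pi_1W$ has no element of order $p$, and $\pi_mW$ is a $\Z[1/p]$-module for all $m\ge2$.
\end{lemma}
\begin{proof}
We first treat large $m$. The finitely generated group $H^2(C)$ has $p$-torsion, so $H^2(C)/p\neq0$. The first Chern class is a surjective homomorphism $\widetilde K^0(C)\rightarrow H^2(C)$. Hence $C$ has non-zero reduced mod $p$ $K$-theory, and $C\wedge\mathbb{S}/p$ has non-zero $K(1)$-homology.

Consider the finite pointed complexes $U$ such that $\Map_{\ast}(\Sigma^jU,W)\simeq\ast$ for all large $j$. Stable equivalences, retractions and cofiber sequences of finite complexes are realized after finitely many suspensions. The shifts of the suspension spectra of these $U$ therefore form a thick subcategory of finite spectra. Its $p$-power torsion objects form a thick subcategory of finite $p$-local spectra, which contains $C\wedge\mathbb{S}/p$. By Recollection \ref{Inputs}(1), it contains $\mathbb{S}/p$. So multiplication by $p$ is bijective on $\pi_mW$ for all large $m$.

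Let $F$ be the fiber of $W\rightarrow W[1/p]$. Its homotopy groups in positive degrees are $p$-torsion groups, and they vanish in large degrees by what we have just shown. By Recollection \ref{Inputs}(2), the null component of $\Map_{\ast}(C,W[1/p])$ is contractible. Consequently $\Map_{\ast}(C,F)\simeq\ast$.

Suppose that $\pi_tF\neq0$ for some $t\ge1$, and take $t$ maximal. The base component of $\Omega^{t-1}F$ is then a $K(\pi_tF,1)$, so that
\begin{equation*}
\pi_{t-1}\Map_{\ast}(C,F)\cong\Hom(\pi_1C,\pi_tF).
\end{equation*}
The right side is non-trivial, because $\pi_1C$ surjects onto $\Z/p$ and $\pi_tF$ has an element of order $p$. This contradiction shows that $\pi_tF=0$ for all $t\ge1$. Thus $\pi_mW\rightarrow\pi_mW[1/p]$ is injective for $m=1$ and bijective for $m\ge2$.
\end{proof}

\begin{theorem}\label{Connectivity}
Let $\F$ be $H_1$-finite. Let $X$ be a sphere of dimension at least two, or a $k$-connected space of cocategory at most $k+2$ with $k\ge1$. Then $LX$ is simply connected.
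\end{theorem}
\begin{proof}
If some $H_1(C_f)$ is infinite, then $C_f$ is a finite complex which has $S^1$ as a retract. In that case every connected local space is contractible. So assume that all $H_1(C_f)$ are finite, and let $J$ be the set of primes dividing one of their orders. Then $H_1(LX)$ is $J$-torsion by Lemma \ref{Covering}, and $L$ inverts $J$ by Lemma \ref{FiniteNull}.

The space $LX$ is nilpotent. For spheres, this is Theorem \ref{Spheres}. In the other case, it follows from Theorem \ref{Cocat} applied to $P=\pi_1LX$. Since $L$ inverts $J$, the group $\pi_1LX$ is $J$-torsion-free. On the other hand, a nilpotent group with $J$-torsion abelianization is $J$-torsion, because its lower central quotients are quotients of tensor powers of the abelianization. Hence $\pi_1LX$ is trivial.
\end{proof}

\begin{remark}
A localization $\eta\colon X\rightarrow Y$ is also the localization of $X$ at the single map $\eta$, so Theorem \ref{Connectivity} can be applied with $\F=\{\eta\}$. For example, a localization of $S^n$, $n\ge2$, which is equivalent to a finite complex is simply connected, whichever set of maps was used to produce it.
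\end{remark}

\end{document}
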